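\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,amsthm,lmodern}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}

\begin{document}

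\title{An Ahlswede-Khachatrian theorem for subgroups and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest $t$-intersecting families of subgroups of order $p^k$ in $(\zz/p^k)^n$, for all $n$, $k$ and $t$ when $p\geq 23$, and in two ranges of the parameters for every $p$. We also solve, for every $p$, the isodiametric problem for $p$-adic lattices of a given covolume.
\end{abstract}

\maketitle

\section{Introduction}

A family of $k$-dimensional subspaces of $\ff_q^n$ is \emph{$t$-intersecting} if any two members meet in dimension at least $t$. An example is a \emph{star}, consisting of the subspaces through a fixed subspace of dimension $t$. Hsieh \cite{Hsieh}, Frankl and Wilson \cite{FW}, and Tanaka \cite{Tanaka} established the following analogue of the Erd\H{o}s-Ko-Rado theorem \cite{EKR}.

\begin{thm}[Hsieh, Frankl-Wilson, Tanaka]\label{thm:FW}
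Let $n\geq 2k$. A $t$-intersecting family of $k$-dimensional subspaces of $\ff_q^n$ has at most $\gauss{n-t}{k-t}$ members. If $n>2k$, then only stars attain the bound.
\end{thm}

A vector space over $\ff_p$ is an abelian group of exponent $p$. We ask what becomes of Theorem~\ref{thm:FW} when the restriction on the exponent is lifted.

\begin{notation}
Let $\oo$ be a discrete valuation ring with uniformizer $\pi$, residue field $\ff_q$, and fraction field $K$. Write $\lambda(M)$ for the length of an $\oo$-module $M$. Gaussian coefficients are taken at $q$, and $[x]=(q^x-1)/(q-1)$. We assume that $n\geq3$, as for $n=2$ our questions reduce to easy ones about a tree. For integers $b,c\geq 0$, put
\[
\beta(b,c)=\sum_{j=0}^{\min(b,c)}(-1)^jq^{j(j+1)/2}\gauss{n-1}{j}\gauss{n+b-j-1}{n-1}\gauss{n+c-j-1}{n-1}.
\]
\end{notation}

A family of submodules of length $k$ in $(K/\oo)^n$ is \emph{$t$-intersecting} if $\lambda(X\cap Y)\geq t$ for all members $X,Y$. For $\oo=\zz_p$, these are families of subgroups of order $p^k$ in $(\zz/p^k)^n$. Dually, they are families of sublattices of index $p^k$ in $\zz^n$, the sum of any two having index at least $p^t$.

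Earlier intersection theorems over rings prescribe the isomorphism type of the submodules. Huang, Lv, and Wang \cite{HLW} and Guo \cite{Guo} treat free submodules over residue class rings. Landjev, Rogachev, and Rousseva \cite{LRR} treat Hjelmslev geometries over chain rings of length~$2$. We know of no earlier solution when only the length is prescribed.

That problem is the $q$-analogue of the intersection problem for $k$-multisets on $n$ symbols, which F\"uredi, Gerbner, and Vizer \cite{FGV} solved for $n\geq 2k-t$. Meagher and Purdy \cite{MP} asked whether, for every $n$, some largest family of multisets is of the kind that occurs in the complete intersection theorem of Ahlswede and Khachatrian \cite{AK}. The corresponding families of submodules are as follows. Given a submodule $C$ of length $t+2b$, the \emph{Frankl family} of $C$ consists of the $X$ of length $k$ with $\lambda(X\cap C)\geq t+b$. We call it \emph{full of order $b$} if $C$ contains every element killed by $\pi^b$. Such a $C$ exists exactly when $(n-2)b\leq t$. The full Frankl families of order $0$ are the stars.

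\begin{thm}\label{thm:main}
Let $k>t\geq1$ and $w=k-t$. Among the integers $b$ with $0\leq b\leq t/(n-2)$, choose one as close as possible to $w/2$. Assume at least one of the following:
\begin{enumerate}
\item $q\geq 23$;
\item $n\geq k+2$;
\item $t\geq(n-2)\lfloor w/2\rfloor$.
\end{enumerate}
Then a $t$-intersecting family of submodules of length $k$ in $(K/\oo)^n$ has at most $\beta(b,w-b)$ members. Equality holds exactly for the full Frankl families whose order is such a choice of $b$.
\end{thm}

Thus the answer is complete for $q\geq23$. For smaller $q$ we do not settle the cases where (2) and (3) both fail. The constant $23$ comes from a crude estimate, and we do not know whether any restriction on $q$ is needed. In contrast with Theorem~\ref{thm:FW}, the threshold for stars does not depend on $k$.

\begin{cor}
Let $q\geq23$ and $k\geq t+2$. Then stars are largest $t$-intersecting families if and only if $n\geq t+3$. In that case they are the only ones, and have $\gauss{n+k-t-1}{k-t}$ members.
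\end{cor}

The bound in Theorem~\ref{thm:main} applies to submodules of $(\oo/\pi^s)^n$ for every $s$. It is attained there if $t+2b\leq n(s-w+b)$, since we may then take $\pi^{s-w+b}C=0$.

Part (3) follows from an isodiametric theorem that holds without restrictions. A \emph{lattice} is a finitely generated $\oo$-submodule that spans $K^n$. Two lattices have \emph{the same covolume} if $\lambda(X/(X\cap Y))=\lambda(Y/(X\cap Y))$. The \emph{ball of type $(b,c)$} with center $C$ consists of the lattices $X$ for which there is a lattice $Y\subseteq X\cap C$ with $\lambda(C/Y)=b$ and $\lambda(X/Y)=c$.

\begin{thm}\label{thm:iso}
Let $w\geq1$. If $\cF$ is a family of lattices of the same covolume, and $\lambda(X/(X\cap Y))\leq w$ for all $X,Y\in\cF$, then $|\cF|\leq\beta(\lfloor w/2\rfloor,\lceil w/2\rceil)$. Equality holds exactly when $\cF$ is a ball of type $(b,c)$ with $b+c=w$ and $|b-c|\leq1$.
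\end{thm}

Theorem~\ref{thm:iso} describes the optimal anticodes for the submodule distance of Gorla and Ravagnani \cite{GR}. It is the $q$-analogue of a conjecture on anticodes in root lattices of type $A$, which Kova\v{c}evi\'c \cite{Kov} proved for $A_3$.

Our strategy is to shift a largest family toward a periodic chain of lattices, and then to apply exchanges modelled on the generating set method of Ahlswede and Khachatrian \cite{AK}. The shift extends one that Li, Lv, and Wen \cite{LLW} gave for subspaces. The direct analogue of the Ahlswede-Khachatrian exchange can make a family of lattices smaller. We recover the loss with further lattices, which have no counterpart for sets or subspaces, and which we count by a shadow inequality.

For the geometrically minded reader, lattices of a given covolume are the rational points of a component of the affine Grassmannian, and a ball of type $(b,c)$ is a Schubert variety of dimension $(n-1)(b+c)$. All competing balls therefore have the same dimension, and only lower order terms separate them. Our proofs do not use this language.

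Section~\ref{sec:prelim} sets up coordinates and counts lattices, and Section~\ref{sec:shift} develops shifting. We prove Theorem~\ref{thm:iso} in Section~\ref{sec:iso}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}

The \emph{index} of a lattice is $\ind X=\lambda(X/(X\cap\oo^n))-\lambda(\oo^n/(X\cap\oo^n))$. Lattices have the same covolume exactly when they have the same index. The function
\[
d(X,Y)=\lambda\big((X+Y)/(X\cap Y)\big)=2\ind(X+Y)-\ind X-\ind Y
\]
is a metric \cite{GR}, in which bounded sets are finite. Submodules of length $k$ in $(K/\oo)^n$ correspond to lattices of index $k$ containing $\oo^n$. Two of them meet in length at least $t$ exactly when their distance is at most $2(k-t)$.

Fix $k$, and fix $w\geq 1$. We treat two settings together. In the \emph{unrestricted setting}, $\cL$ is the set of all lattices of index $k$. In the \emph{restricted setting}, $t=k-w\geq1$, and $\cL$ is the set of those that contain $\oo^n$. A subset of $\cL$ is \emph{admissible} if it has diameter at most $2w$, and \emph{optimal} if it is admissible of the largest possible size.

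\subsection{Pivots and gaps}

Let $e_{1-n},\dots,e_0$ be a basis of $\oo^n$, and define $e_j$ for all $j\in\zz$ by $e_{j+n}=\pi^{-1}e_j$. Let $E_j$ be the $\oo$-span of the $e_i$ with $i\leq j$. Thus $E_0=\oo^n$, $\ind E_j=j$, and $\pi E_j=E_{j-n}$. A \emph{row} is a residue class modulo $n$. All intervals below are intervals of integers.

An integer $j$ is a \emph{pivot} of a lattice $X$ if $X\cap E_j\neq X\cap E_{j-1}$, and a \emph{gap} otherwise. If $j$ is a pivot, then so is $j-n$. Each row therefore consists of pivots up to some point, and of gaps from then on. We call any $S\subseteq\zz$ of this form a \emph{pivot set}. The lattices with pivot set $S$ form the \emph{cell} of $S$. For $i<j$,
\begin{equation}\label{eq:gaps}
\lambda\big(E_j/((X\cap E_j)+E_i)\big)=\#\{\text{gaps of }X\text{ in }(i,j]\}.
\end{equation}
It follows that $d_X(j):=d(X,E_j)$ is the number of gaps that are at most $j$, plus the number of pivots that exceed $j$. In particular, $d_X(j)-d_X(j-1)$ is $-1$ at a pivot and $+1$ at a gap. If $\ind X=k$, then
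\begin{equation}\label{eq:walk}
d_X(j)=2\cdot\#\{\text{gaps that are at most }j\}+k-j.
\end{equation}
Let $r_X(j)$ be the number of gaps in $(j-n,j]$. This is the number of rows having a gap that is at most $j$, so it is nondecreasing in $j$. We have
\begin{equation}\label{eq:period}
d_X(j)-d_X(j-n)=2r_X(j)-n.
\end{equation}
We also write $d_S$ and $r_S$, where $S$ is the pivot set of $X$. If $Y$ has pivot set $T$, then every pivot of $X\cap Y$ lies in $S\cap T$, and so
\begin{equation}\label{eq:symdiff}
d(X,Y)\geq|S\mathbin{\triangle}T|.
\end{equation}

\subsection{Counting lattices}

Put $\dim S=\sum_{j\in S}r_S(j)$. Equivalently, $\dim S$ counts the pairs of a gap $h$ and a pivot $j$ with $h<j<h+n$. The following count is standard.

\begin{lem}\label{lem:cell}
Let $Y\subseteq E_{j-1}$ be a lattice that has $j-n$ as a pivot, and has $r$ gaps in $(j-n,j)$. Then exactly $q^r$ lattices $Y'\neq Y$ in $E_j$ satisfy $Y'\cap E_{j-1}=Y$. Hence the cell of $S$ has $q^{\dim S}$ elements.
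\end{lem}

\begin{proof}
Such a $Y'$ is generated by $Y$ and $e_j+x$, where $x\in E_{j-1}/Y$ is subject only to $\pi(e_j+x)\in Y$. There is a solution $x$, because $j-n$ is a pivot. The solutions form a coset of the kernel of $\pi$ on the finite module $E_{j-1}/Y$. This kernel has the size of the cokernel, which is $q^r$ by \eqref{eq:gaps}.
\end{proof}

Fix $m$. Suppose that $S$ has $b$ gaps that are at most $m$, and $c$ pivots that exceed $m$, and let $r=r_S(m)$. We encode $S$ by two words, writing $\sP$ for a pivot and $\sG$ for a gap.

The \emph{left word at $m$} lists, in decreasing order, the $j\leq m$ such that $j>m-n$ or $j+n$ is a gap. Each row contributes its gaps that are at most $m$, and then one pivot. So the word has $b$ letters $\sG$ and $n$ letters $\sP$, and ends in $\sP$. Every such word comes from exactly one set $S\cap(-\infty,m]$.

The \emph{right word at $m$} lists, in increasing order, the $j>m$ such that $j-n$ is a pivot. For $r<n$, it is an arbitrary word with $c$ letters $\sP$ and $n-r$ letters $\sG$ that ends in $\sG$. For $r=n$ it is empty. In these terms,
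\begin{equation}\label{eq:dim}
\dim S=\sum_{\text{gaps }h\leq m}\#\{\sP\text{ before }h\}+\sum_{\text{pivots }j>m}\big(r+\#\{\sG\text{ before }j\}\big),
\end{equation}
where the first sum refers to the left word and the second to the right word.

Summing over right words gives the following count. If $Y\subseteq E_m$ has $r_Y(m)=r<n$, then the number of lattices $X$ with $X\cap E_m=Y$ and $\lambda(X/Y)=c$ is
\begin{equation}\label{eq:A}
A(r,c)=q^{rc}\gauss{n-r+c-1}{c}.
\end{equation}

\begin{lem}\label{lem:ball}
A ball of type $(b,c)$ with center $C$ consists of the lattices of index $\ind C-b+c$ within distance $b+c$ of $C$. It has $\beta(b,c)$ members, and their intersection is $\pi^bC$.
\end{lem}

\begin{proof}
The first statement is clear. By \eqref{eq:A} and duality, a lattice has $N_j=\gauss{n+j-1}{j}$ sublattices of colength $j$, and equally many superlattices. Let $s(b,c)$ count the members of the ball at distance exactly $b+c$ from $C$. Counting the pairs $(Y,X)$ in the definition of a ball gives $N_bN_c=\sum_jN_j\,s(b-j,c-j)$. The size of the ball is $\sum_j s(b-j,c-j)$. Since $\sum_j N_jz^j=\prod_{i=0}^{n-1}(1-q^iz)^{-1}$, this size is
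$\sum_j\kappa_jN_{b-j}N_{c-j}$, where $\sum_j\kappa_jz^j=\prod_{i=1}^{n-1}(1-q^iz)$. The $q$-binomial theorem now gives $\beta(b,c)$.

Every member contains $\pi^bC$. Among the members are those obtained from a basis of $C$ by multiplying one vector by $\pi^b$ and another by $\pi^{-c}$, and these intersect in $\pi^bC$.
\end{proof}

Thus the full Frankl families of order $b$ are exactly the balls of type $(b,w-b)$ that lie in the restricted $\cL$.

\subsection{Witnesses}

For two lattices (or pivot sets) of index $k$, let $\sigma(j)=d_X(j)+d_Y(j)$. This function takes even values. It drops by $2$ at a common pivot, rises by $2$ at a common gap, and is otherwise unchanged. We say that $j$ is a \emph{witness} for $X$ and $Y$ if $\sigma(j)\leq2w$. A witness guarantees that $d(X,Y)\leq 2w$.

A nonempty family $\cF\subseteq\cL$ is \emph{closed} if it consists of exactly those $Z\in\cL$ that have a witness with every member of $\cF$. Its \emph{reach} is the least $m$ such that any two members, distinct or not, have a witness $j\leq m$. If $\cF$ is closed with reach at most $m$, then by \eqref{eq:walk} membership of $Z\in\cL$ depends only on the pivots of $Z$ that are at most $m$.

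Define the \emph{defect} of $S$ at $m$ by $\varepsilon_S(m)=(n-1)d_S(m)-\dim S$. Let $p_2(x)$ be the number of pairs of partitions of total size $x$. Let $T(m;b,c)$ be the pivot set whose gaps up to $m$ are $m+1-n,\dots,m+1-bn$, and whose pivots beyond $m$ are $m+n,\dots,m+cn$.

\begin{lem}\label{lem:defect}
Defects are nonnegative. At most $p_2(x)$ pivot sets of index $k$ have a given value of $d_S(m)$ and have $\varepsilon_S(m)=x$. The pivot sets with $\varepsilon_S(m)=0$ are the sets $T(m;b,c)$.
\end{lem}

\begin{proof}
Subtract each summand in \eqref{eq:dim} from $n-1$. We get two monotone sequences of nonnegative integers with total $\varepsilon_S(m)$. Together with $b$ and $c$ they determine both words, while $b$ and $c$ are determined by $k$ and $d_S(m)$. For $T(m;b,c)$, both sequences vanish.
\end{proof}

\begin{lem}\label{lem:top}
Let $T=T(m;b,c)$ have index $k$, with $b+c=w$. If a lattice $Z$ of index $k$ has a witness with $T$, then $d_Z(m)\leq w$. Hence, in the unrestricted setting, the ball of type $(b,c)$ with center $E_m$ is closed.
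\end{lem}

\begin{proof}
Suppose that $d_Z(m)>w$. Then $Z$ has a pivot beyond $m$, so some row has no gap of $Z$ up to $m$. If this is the row of $m+1$, then $Z$ and $T$ have no common gap up to $m$. Otherwise, for $i\geq1$, the block $(m-in,m-(i-1)n]$ contains a common pivot, and only its least element can be a common gap. Either way, $\sigma(j)\geq\sigma(m)>2w$ for $j\leq m$.

Likewise $Z$ has a gap up to $m$, so some row has no pivot of $Z$ beyond $m$. Either there is no common pivot beyond $m$, or each block $(m+(i-1)n,m+in]$ contains a common gap, and only its greatest element can be a common pivot. So $\sigma(j)\geq\sigma(m)$ for $j\geq m$ also, and there is no witness.
\end{proof}

\section{Shifting of lattices}\label{sec:shift}

\subsection{The shift operation}

Let $K^n=H\oplus Kv$, where $H$ is a hyperplane. Every lattice has the form
\[
X=X_H+\oo(\pi^{-s}v+a),\qquad X_H=X\cap H,
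\]
for unique $s=s(X)\in\zz$ and $a=a(X)\in H/X_H$. The lattices with given $X_H$ and $s$ form a \emph{fiber}, which we identify with the group $H/X_H$. The index is constant on a fiber. The member with $a=0$ is called \emph{split}.

For a lattice $L$ in $H$, let $\ord_L(x)$ be the least $e\geq0$ with $\pi^ex\in L$. If $\delta=s(X)-s(Y)\geq0$, then $X\cap Y$ has an element in $\pi^{e-s(Y)}v+H$ exactly when $e\geq\ord_{X_H+Y_H}(\pi^\delta a(X)-a(Y))$. Therefore
\begin{equation}\label{eq:dist}
d(X,Y)=d(X_H,Y_H)+\delta+2\ord_{X_H+Y_H}\big(\pi^\delta a(X)-a(Y)\big).
\end{equation}
So the members of a fiber within a given distance of $Y$ form a coset or the empty set. If $Y$ is split, then they form a subgroup or the empty set.

Say that $(H,v)$ is \emph{adapted} if every $E_j$ is split. For such a pair, $\cL$ meets each fiber in a subgroup or not at all, since $X\supseteq E_0$ is equivalent to $d(X,E_0)\leq k$. An optimal family $\cF$ contains every member of $\cL$ that is within distance $2w$ of all of $\cF$. Hence $\cF$ meets each fiber in a coset or not at all.

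\begin{defn}
Let $\cF$ be optimal and $(H,v)$ adapted. The \emph{shift} $\Delta\cF$ is obtained by replacing, in each fiber that $\cF$ meets, the coset $a+U$ by the subgroup $U$.
\end{defn}

\begin{lem}
The family $\Delta\cF$ is optimal.
\end{lem}

\begin{proof}
It has the same size as $\cF$, and lies in $\cL$. Let $\cF$ meet two fibers in $a+U$ and $a'+U'$. By \eqref{eq:dist}, the pairs at distance at most $2w$ form a subgroup of the product of the two fibers. This subgroup contains $(a+U)\times(a'+U')$, so it contains $U\times U'$.
\end{proof}

\subsection{Comparison with other operations}

For subspaces, translation within the fibers over a hyperplane is the shift of Li, Lv, and Wen \cite{LLW}. Theorem~\ref{thm:witness} below is the periodic version of their Lemma 3.3, and of a classical property of shifted set systems \cite{Frankl}. One may view the split member of a fiber as a limit, obtained by scaling $H$ toward zero. In Lemma~\ref{lem:reflect} we get a combinatorial shift from an elementary change of basis followed by this limit. That is the mechanism of the slow shifting operation of Bulavka, Gandini, and Woodroofe \cite{BGW} in exterior algebras.

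\subsection{Stabilization of shifting}

For $X$ of index $k$, put
\[
\varphi(X)=\sum_{j\in\zz}\big(d_X(j)-|j-k|\big),\qquad\text{and let}\qquad\psi(\cF)=\sum_{X\in\cF}2^{-\varphi(X)}.
\]
The terms of $\varphi(X)$ are nonnegative, and almost all of them vanish.

\begin{lem}\label{lem:potential}
We have $\psi(\Delta\cF)\geq\psi(\cF)$. If equality holds, then in each fiber that $\cF$ meets, some member of $\cF$ has the same pivot set as the split lattice.
\end{lem}

\begin{proof}
Consider a fiber that $\cF$ meets in $a+U$, with split member $X^0$. By \eqref{eq:dist}, its member $x$ is at distance $d_{X^0}(j)+2o_j(x)$ from $E_j$, where each set $\{x:o_j(x)\leq e\}$ with $e\geq0$ is a subgroup. Only finitely many $o_j$ are nonzero on $(a+U)\cup U$. Now
\[
4^{-o_j(x)}=\tfrac34\sum_{e\geq0}4^{-e}\,\mathbf{1}[o_j(x)\leq e].
\]
So on $(a+U)\cup U$, the function $2^{-\varphi}$ is a positive combination of indicator functions of subgroups $W$. One of these is the subgroup where those finitely many $o_j$ vanish. Since $|(a+U)\cap W|$ is either $0$ or $|U\cap W|$, the inequality follows. Equality forces $a+U$ to meet every $W$.
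\end{proof}

Call an optimal family \emph{shifted} if no shift increases $\psi$. Every optimal family becomes shifted after finitely many shifts. Indeed, a positive lower bound on $\psi(\cF)$ bounds $d(X,E_k)\leq\varphi(X)$ for some member $X$, and this leaves finitely many possibilities for $\cF$.

\begin{lem}\label{lem:reflect}
Let $\cF$ be shifted, let $X\in\cF$ have pivot set $S$, and let $h<j$ be a gap and a pivot of $S$, respectively. Let $S'$ be obtained from $S$ by interchanging $h+in$ with $j+in$ for all $i\in\zz$. Then some member of $\cF$ has pivot set $S'$.
\end{lem}

\begin{proof}
For the greatest pivot $i$ in each row, choose $f_i\in X\cap(e_i+E_{i-1})$. Extend by $f_{i+n}=\pi^{-1}f_i$. The $f_i$ define the same chain of lattices as the $e_i$, and $X$ is spanned by the $f_i$ with $i\in S$. Replacing each $f_{j+in}$ by $f_{j+in}+f_{h+in}$ does not change the chain either. So we get an adapted pair by taking $v=f_h$, and taking $H$ to be spanned by $f_j+f_h$ and the $f_i$ in the other $n-2$ rows.

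If $h+in\in S$, then $j+in\in S$. Hence $f_{j+in}+f_{h+in}\in X$ exactly when $h+in\in S$, and the image of $X$ modulo $H$ contains $f_{h+in}$ exactly when $j+in\in S$. The split lattice in the fiber of $X$ thus has pivot set $S'$, and Lemma~\ref{lem:potential} applies.
\end{proof}

\begin{thm}\label{thm:witness}
A shifted family is closed.
\end{thm}

\begin{proof}
By optimality, it is enough to show that any two members have a witness. Suppose not. Among the pairs $S,T$ of pivot sets of members that have no witness, choose one with $|S\mathbin\triangle T|$ as large as possible. By \eqref{eq:symdiff}, this size is at most $2w$.

If all common gaps exceed the greatest common pivot $j$, then $\sigma(j)=|S\mathbin\triangle T|\leq 2w$, a contradiction. So there are a common gap $h$ and a common pivot $j>h$, with no common gap or common pivot between them. As $h+n$ is a common gap, $j<h+n$. Let $S'$ be as in Lemma~\ref{lem:reflect}.

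Let $h+xn$ and $j+x'n$ be the greatest pivots of $S$ in their rows, and define $y,y'$ similarly for $T$. Then $x,y<0\leq x',y'$, so $|x'-y|+|x-y'|>|x-y|+|x'-y'|$. That is, $|S'\mathbin\triangle T|>|S\mathbin\triangle T|$.

The function $d_{S'}$ equals $d_S-2$ on some of the disjoint intervals $[h+in,j+in)$, and equals $d_S$ elsewhere. For $i\leq0$, the integer $j+in$ is a common pivot of $S$ and $T$, and $(h+in,j+in)$ contains no common gap. So on $[h+in,j+in)$ we have $\sigma\geq\sigma(j+in)+2$. For $i>0$, the integer $h+in$ is a common gap, and $(h+in,j+in)$ contains no common pivot. So there $\sigma\geq\sigma(h+in-1)+2$. Thus $S'$ and $T$ have no witness, contrary to our choice.
\end{proof}

\subsection{Undoing a shift}

\begin{prop}\label{prop:undo}
If $\Delta\cF$ is a ball of type $(b,c)$ with $b+c=w$, then so is $\cF$.
\end{prop}

\begin{proof}
For $x\in H$, the linear map that fixes $H$ and sends $v$ to $v+x$ translates each fiber by $\pi^{-s}x$. Apply such a map to $\Delta\cF$, and rescale $v$. We obtain a ball $\cB$ of type $(b,c)$ with center $C=C_H\oplus\oo v$, such that $\cF$ and $\cB$ meet each fiber in translates of one another.

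Let $Y$ range over the sublattices of $C_H$ with $C_H/Y$ cyclic of length $b$. By \eqref{eq:dist}, $\cB$ meets the fiber with $X_H=Y$ and $s=c$ in $\{a:\pi^ca\in C_H\}$. So $\cF$ meets it in $\{a:\pi^ca\in x_Y+C_H\}$ for some $x_Y\in H/C_H$. If $Y+Y'=C_H$, then \eqref{eq:dist} and the bound on the diameter give $x_Y=x_{Y'}$. For $b\geq1$, we have $Y+Y'=C_H$ whenever $Y$ and $Y'$ map to different hyperplanes of $C_H/\pi C_H$. As $n-1\geq2$, all the $x_Y$ agree. After applying a map of the above kind to $\cF$, we may assume that they vanish. Then $\cF$ contains every $X_Y=Y\oplus\oo\pi^{-c}v$.

It now suffices to show that each $Z\in\cF$ lies in $\cB$. Let $s=s(Z)$, let $a\in H$ represent $a(Z)$, and put $L=Z_H+C_H$, $e=\ord_L(a)$, and $d_0=d(Z_H,C_H)$. By \eqref{eq:dist},
\[
d(Z,C)=\max\{d_0+|s|,\ d_0-s+2e\}.
\]
The fiber of $Z$ meets $\cB$, so $s\leq c$ and $d_0+|s|\leq w$. We may thus assume that $e\geq1$.

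If $Z_H\not\subseteq\pi C_H$, choose $y\in Z_H\cap(C_H\setminus\pi C_H)$. Otherwise $L=C_H$, and we take $y=\pi^ea\in C_H\setminus\pi C_H$. Choose $Y$ so that $y$ generates $C_H/Y$, and let $j=\lambda(L/(Z_H+Y))$. In the first case $j=0$, and in the second $y$ generates $L/(Z_H+Y)$. In both, $\ord_{Z_H+Y}(a)=e+j$ and $d(Z_H,Y)=d_0+b-2j$. Therefore
\[
2w\geq d(Z,X_Y)=(d_0+b-2j)+(c-s)+2(e+j)=w+(d_0-s+2e),
\]
and $d(Z,C)\leq w$.
\end{proof}

\section{Families of small diameter}\label{sec:iso}

\subsection{Main lemma}

Both of our theorems use the following restriction on the reach.

\begin{lem}\label{lem:main}
Let $\cF$ be a closed family with reach $m$. Suppose that $m\geq k+2$, or that we are in the restricted setting and $t<m<n$. Then $\cF$ is not optimal.
\end{lem}

Until the end of Section~\ref{sub:mainproof}, let $\cF$ be closed with reach $m$, and put $M=E_{m-1}$. A pair of members is \emph{critical} if it has no witness less than $m$. Such pairs exist. For a critical pair, $\sigma(m-1)=2w+2$ and $\sigma(m)=2w$, so $m$ is a common pivot. Let $\cC$ be the set of members that belong to a critical pair. Whether $Z\in\cL$ lies in $\cC$ depends only on its pivots up to $m$.

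Let $X\in\cC$, with $r=r_X(m)<n$ and with $c$ pivots beyond $m$. The lattices $Z$ of index $k$ with $Z\cap M=X\cap M$ are of two kinds. Those with a pivot at $m$ lie in $\cC$. By Lemma~\ref{lem:cell} and \eqref{eq:A}, there are $q^rA(r,c)$ of them. Those with a gap at $m$ are the \emph{twins} of $X$. A twin has no witness $j\leq m$ with a critical partner of $X$, so it is not in $\cF$. If $r\leq n-2$, then there are $A(r+1,c+1)$ twins, and
\begin{equation}\label{eq:gamma}
\gamma(r,c):=\frac{A(r+1,c+1)}{q^rA(r,c)}=\frac{q^{n-r-1}-1}{1-q^{-c-1}}>q^{n-r-1}-1\geq1.
\end{equation}

\subsection{Other lemmas}

\begin{lem}\label{lem:middle}
Suppose that $m>k$, or that we are in the restricted setting and $t<m<n$. Then $r_X(m)\leq n-2$ for all $X\in\cC$. If $\cF$ is optimal, then also $d_X(m)=w$ for all $X\in\cC$.
\end{lem}

\begin{proof}
In the restricted setting with $m<n$, the gaps up to $m$ lie in $(0,m)$, so $r_X(m)\leq n-2$. Now let $m>k$, and let $X,Y$ be a critical pair with $r_X(m)=n-1$. All of $(m-n,m)$ consists of gaps of $X$, so $\sigma$ is nondecreasing on $[m-n,m-1]$. It exceeds $2w$ there and ends at $2w+2$, so it is constant. Hence all of $(m-n,m]$ consists of pivots of $Y$. This gives $Y\supseteq E_m$, which is impossible for $m>k$.

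Let $\cC_a=\{X\in\cC:d_X(m)=a\}$. If $\cC_a$ is nonempty for some $a\neq w$, then so is $\cC_{2w-a}$, and we may assume that $|\cC_a|\geq|\cC_{2w-a}|$. Delete $\cC_{2w-a}$ from $\cF$, and add all twins of members of $\cC_a$. By \eqref{eq:gamma}, the family grows. A member of $\cC_a$ has a witness less than $m$ with every remaining member of $\cF$, including those in $\cC_a$. Such witnesses persist when we pass to twins, so the new family is admissible.
\end{proof}

The next lemma supplies the further lattices mentioned in the introduction. For sublattices $Y,Y'\subseteq M$ of colength $b$, list the gaps less than $m$ as $h_1>\dots>h_b$ and $h'_1>\dots>h'_b$. Write $Y'\preceq Y$ if $h'_i\geq h_i$ for all $i$.

\begin{lem}\label{lem:shadow}
Let $R\subseteq(m-n,m)$ have $r\geq1$ elements. Let $\cY$ be a union of cells of sublattices of $M$ of colength $b$, each having $R$ as its set of gaps in $[m-n,m)$. Let $\cY'$ consist of the sublattices $Y'\subseteq M$ of colength $b$ that have $R\cup\{m-n\}$ as their set of gaps in $[m-n,m)$, and that satisfy $Y'\preceq Y$ for some $Y\in\cY$. Then
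\[
|\cY|+|\cY'|\geq\frac{1-q^{-b}}{1-q^{-r}}\,|\cY|.
\]
\end{lem}

\begin{proof}
Put $z=b-r$. We may assume that $z\geq1$. Consider left words at $m-1$. The first $n$ letters are prescribed, and the last is $\sP$. What lies between is a word of length $b-1$, whose $i$th letter records the integer $h_i-n$. For $Y\in\cY$, this word $u$ has $z$ letters $\sG$. For a lattice $Y'$ with gaps $R\cup\{m-n\}$ in $[m-n,m)$, it is an arbitrary word $u'$ with $z-1$ letters $\sG$. Let $\inv$ count the pairs of a $\sP$ and a later $\sG$. By \eqref{eq:dim}, the two cells have dimensions
\[
\kappa+z(n-r)+\inv u\qquad\text{and}\qquad\kappa+z(n-r-1)+\inv u',
\]
where $\kappa$ depends only on $R$.

Suppose that $u'$ is obtained from $u$ by changing one $\sG$ to $\sP$. We claim that $Y'\preceq Y$. Let the letters $\sG$ occupy the places $i_1<\dots<i_z$ in $u$, and $i'_1<\dots<i'_{z-1}$ in $u'$. Then $i'_{s-1}\leq i_s<r+s$ for $2\leq s\leq z$. We have $h'_i=h_i$ for $i\leq r$, and $h'_{r+1}=m-n>h_{r+1}$. For $s\geq2$, induction gives
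\[
h'_{r+s}=h'_{i'_{s-1}}-n\geq h'_{i_s}-n\geq h_{i_s}-n=h_{r+s},
\]
which proves the claim.

Now $q^{\inv u}$ is the number of $z$-dimensional subspaces of $\ff_q^{b-1}$ whose nonzero vectors have their last nonzero coordinates at the places $i_1,\dots,i_z$. Each such subspace has $[z]$ hyperplanes, and these belong to words $u'$ obtained from $u$ as above. Each subspace of dimension $z-1$ lies in $[r]$ subspaces of dimension $z$. By double counting, $|\cY'|\geq q^{-z}[z]\,|\cY|/[r]$. This is the required inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sub:mainproof}

By Lemma~\ref{lem:middle}, we may assume that $d_X(m)=w$ for all $X\in\cC$. Each such $X$ then has $b=(w+m-k)/2\geq1$ gaps up to $m$, and $c=w-b$ pivots beyond $m$. Let $\cY=\{X\cap M:X\in\cC\}$. This is a union of cells. Its members have $m-n$ as a pivot, and have between $1$ and $n-2$ gaps in $(m-n,m)$.

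In the \emph{short case}, where the setting is restricted and $m<n$, put $N=E_0$ and $\cY'=\emptyset$. Otherwise $m\geq k+2$. We then put $N=E_{m-n}$, and let $\cY'$ be the union of the sets given by Lemma~\ref{lem:shadow}, applied to the part of $\cY$ belonging to each $R$. In the restricted setting, the members of $\cY'$ contain $E_0$, by the definition of $\preceq$. The quotient $M/N$ is a vector space over $\ff_q$. Its dimension $\nu$ is $m-1$ in the short case, and $n-1$ otherwise. For each of the $[\nu]$ lattices $D$ with $N\subseteq D\subseteq M$ and $\lambda(M/D)=1$, define
\[
\cF_D=(\cF\setminus\cC)\cup\{Z\in\cL:\ Z\cap M\in\cY\cup\cY'\text{ and }Z\cap M\subseteq D\}.
\]

We first check that $\cF_D$ is admissible. A lattice $Z$ in the second set has $d(Z,D)=(b-1)+(c+1)=w$, so any two of them are within distance $2w$. Also, by \eqref{eq:walk}, there is an $X\in\cC$ with $d_Z(j)\leq d_X(j)$ for all $j<m$. Every member of $\cF\setminus\cC$ has a witness less than $m$ with $X$, and hence with $Z$.

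Next we check that the union is disjoint. If $Z\cap M\in\cY$, then $Z$ is in $\cC$ or is a twin. Suppose that $Z\cap M\in\cY'$, so that $m-n$ and $m$ are gaps of $Z$. Choose a critical pair $X,X'$ so that $X$ and $Z$ have the same gaps in $(m-n,m)$. Then $d_Z=d_X$ on $[m-n,m-1]$, and $d_Z(m)=w+2$. So $\sigma'=d_Z+d_{X'}$ exceeds $2w$ on $[m-n,m]$. The critical pair has $\sigma(m-n)>\sigma(m)$, so \eqref{eq:period} gives $r_X(m)+r_{X'}(m)\leq n-1$. As $r_Z(m-1)=r_X(m)+1$, we get $r_Z(j)+r_{X'}(j)\leq n$ for all $j<m$. By \eqref{eq:period} again, $\sigma'(j-n)\geq\sigma'(j)$ for $j<m$. Thus $Z$ and $X'$ have no witness $j\leq m$, and $Z\notin\cF$.

Finally, we average over $D$. Let $y_r$ and $y'_r$ count the members of $\cY$ and $\cY'$ with $r$ gaps in $(m-n,m)$. By \eqref{eq:gaps}, each of these lies in exactly $[r]$ of the lattices $D$. Write $\alpha_r=q^rA(r,c)$ and $\gamma_r=\gamma(r,c)$. Such a member of $\cY$ is the intersection with $M$ of $\alpha_r$ members of $\cC$ and of $\gamma_r\alpha_r$ twins. Such a member of $\cY'$ is the intersection with $M$ of $A(r+1,c+1)=\gamma_r\alpha_r$ members of $\cL$. The average of $|\cF_D|-|\cF|$ is therefore
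\[
\sum_{r=1}^{n-2}\frac{\alpha_r}{[\nu]}\Big([r]\,y_r+[r]\,\gamma_r(y_r+y'_r)-[\nu]\,y_r\Big).
\]
We show that each term with $y_r>0$ is positive; the other terms vanish. In the short case, \eqref{eq:gamma} gives $[r](1+\gamma_r)>q^{n-2}>[m-1]$. In the other case, $b-c=m-k\geq2$. By Lemma~\ref{lem:shadow} and \eqref{eq:gamma},
\[
[r]\,\gamma_r(y_r+y_r')\geq q^r[n-r-1]\,\frac{1-q^{-b}}{1-q^{-c-1}}\,y_r>q^r[n-r-1]\,y_r=([n-1]-[r])\,y_r.
\]
So some $\cF_D$ is larger than $\cF$. \qed

\begin{cor}\label{cor:monotone}
If $b\geq c+2$, then $\beta(b,c)<\beta(b-1,c+1)$.
\end{cor}

\begin{proof}
Work in the unrestricted setting with $w=b+c$ and $m=k+b-c$. Let $\cF$ be the ball of type $(b,c)$ with center $E_m$, which is closed by Lemma~\ref{lem:top}. Suppose that $X\in\cF$ has $d_X(m-1)=w+1$ and $r_X(m)\leq n-2$; for instance, $X$ might have pivot set $T(m;b,c)$. Choose a row other than that of $m$ in which $X$ has no gap up to $m$. Let $X'\in\cF$ have its $b$ gaps up to $m$ in that row, and its $c$ pivots beyond $m$ in the row of $m$. Then $X$ and $X'$ have no witness less than $m$. So $\cF$ has reach $m$, and $X\in\cC$. All critical members are at distance $w$ from $E_m$, so the construction above gives a larger family $\cF_D$.

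A member of $\cF\setminus\cC$ has either $d_X(m-1)\leq w-1$, or else $d_X(m-1)=w+1$ and $X\cap M\subseteq E_{m-n}\subseteq D$. In both cases $d(X,D)\leq w$. So $\cF_D$ lies in the ball of type $(b-1,c+1)$ with center $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}

After applying a linear automorphism, we are in the unrestricted setting with $k=0$. By Proposition~\ref{prop:undo}, Lemma~\ref{lem:ball}, and the symmetry of $\beta$, it suffices to show that a shifted family $\cF$ is a ball of a type listed in the theorem. By optimality, it is enough to place $\cF$ inside such a ball.

The family $\cF$ is closed by Theorem~\ref{thm:witness}, so it has reach at most $1$ by Lemma~\ref{lem:main}. Passing to dual lattices preserves distances, and takes a ball of type $(b,c)$ to one of type $(c,b)$. The dual family is optimal, and is closed with respect to the chain $(E_{-j}^*)_{j\in\zz}$. So it too has reach at most $1$. In other words, any two members of $\cF$ also have a witness $j\geq-1$, and membership in $\cF$ depends only on the pivots beyond $-1$.

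Suppose that $\cF$ has reach $1$. By Lemma~\ref{lem:middle}, a critical pair has $d_X(1)=d_Y(1)=w$. Since $\sigma(-1)>2w=\sigma(0)-2$, the integer $0$ is not a common gap. So we may assume that $0$ and $1$ are pivots of $X$. Then $X$ has $b=(w+1)/2$ gaps up to $-1$, and $c=(w-1)/2$ pivots beyond $1$. Without leaving $\cF$, we may replace the pivots beyond $1$ with $1+n,\dots,1+cn$. We may then replace the gaps up to $-1$ with $2-n,\dots,2-bn$; here we use $n\geq3$. So some member has pivot set $T(1;b,c)$. By Lemma~\ref{lem:top}, $\cF$ lies in the ball of type $(b,c)$ with center $E_1$. The case where the dual family has reach $1$ is symmetric.

In the remaining case, any two members have both a witness $j\leq0$ and a witness $j\geq0$. Let $X\in\cF$ have $d_X(0)=2b>0$. Without leaving $\cF$, we may rearrange either the $b$ positive pivots or the $b$ nonpositive gaps, as long as the result is a pivot set. First move all those pivots into one row that already contains one of them, and then move all those gaps into one other row. Either of the two rows can now be changed, provided that they stay distinct. Since $n\geq3$, we can arrive at $T=T(0;b,b)$. By Lemma~\ref{lem:defect}, the minimum of $d_T$ is $d_T(0)=2b$. As $T$ has a witness with itself, $2b\leq w$.

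Thus $d_X(0)\leq w$ for all $X\in\cF$. For even $w$, this places $\cF$ in the ball of type $(w/2,w/2)$ with center $E_0$. For odd $w$, parity gives $d_X(1)\leq w$, and $\cF$ lies in the ball of type $((w+1)/2,(w-1)/2)$ with center $E_1$. \qed

\section{Intersecting families of submodules}\label{sec:main}

\subsection{A lemma on defects}

For large $q$, we need to know that a pivot set has small defect in only a few places.

\begin{lem}\label{lem:spread}
If $j_1<j_2$, then $\varepsilon_S(j_1)+\varepsilon_S(j_2)\geq\lfloor(j_2-j_1)/2\rfloor$. Hence at most $4y+2$ integers $j$ have $\varepsilon_S(j)\leq y$.
\end{lem}

\begin{proof}
Write the defects as sums, as in the proof of Lemma~\ref{lem:defect}. A pivot $j>j_1$ contributes to $\varepsilon_S(j_1)$ the number of pivots in $(j-n,j)$. A gap $j\leq j_2$ contributes to $\varepsilon_S(j_2)$ at least the number of gaps in $(j,j+n)$. Call $j$ \emph{idle} if it is a pivot with no pivot in $(j-n,j)$, or a gap with no gap in $(j,j+n)$. It suffices to show that $j$ and $j+1$ are never both idle.

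This is clear if both are pivots or both are gaps. Otherwise, the idle gap forces $j+2$ to be a pivot, since $n\geq3$. Then $j+2-n$ is a pivot, and it lies in both $(j-n,j)$ and $(j+1-n,j+1)$. So the pivot among $j$ and $j+1$ is not idle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We work in the restricted setting. By Lemma~\ref{lem:ball}, the full Frankl families of order $b\leq w$ are the balls of type $(b,w-b)$ in $\cL$. They are admissible, they have $\beta(b,w-b)$ members, and they exist exactly when $(n-2)b\leq t$. By Corollary~\ref{cor:monotone} and the symmetry of $\beta$, the largest of them are those named in the theorem. It remains to show that every optimal family is a ball of some type $(b,w-b)$.

Under hypothesis (3), $\cL$ contains a ball of type $(\lfloor w/2\rfloor,\lceil w/2\rceil)$, and Theorem~\ref{thm:iso} applies. Under the other hypotheses, Proposition~\ref{prop:undo} lets us assume that the optimal family $\cF$ is shifted, and hence closed.

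Assume (2). Since $d_X(j)\geq k-j$, every witness is at least $t$. Lemma~\ref{lem:main} excludes every reach $m>t$, because $m<n$ or $m\geq k+2$. So $d_X(t)\leq w$ for all $X\in\cF$, and $\cF$ is the star of $E_t$.

Finally, assume (1). For the pivot set $S$ of a member, put $e(S)=(n-1)w-\dim S$, so that
\begin{equation}\label{eq:excess}
\varepsilon_S(j)=e(S)+(n-1)(d_S(j)-w).
\end{equation}
Since $S$ has a witness with itself, there is a $j$ with $d_S(j)\leq w$, and so $e(S)\geq\varepsilon_S(j)\geq0$. If $e(S)=0$, then $d_S(j)=w$ and $\varepsilon_S(j)=0$. In that case $S=T(j;b,w-b)$ for some $b$, by Lemma~\ref{lem:defect}, and $j=t+2b$. By Lemma~\ref{lem:top}, $\cF$ lies in the ball of type $(b,w-b)$ with center $E_j$. As $S$ has no gap up to $0$, we have $j\geq bn$. So this ball lies in $\cL$, and equals $\cF$.

Suppose instead that $e(S)\geq1$ for all these pivot sets. Let $n_e$ of them have $e(S)=e$, and choose $S_0$ among them with $e(S_0)$ least. If $e(S)=e$, and $j$ is a witness for $S$ and $S_0$, then \eqref{eq:excess} gives
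\[
\varepsilon_S(j)+\varepsilon_{S_0}(j)\leq e+e(S_0)\leq2e.
\]
The values of $e$ and $\varepsilon_S(j)$ determine $d_S(j)$. So Lemmas~\ref{lem:defect} and \ref{lem:spread} yield
\[
n_e\leq\sum_{x=0}^{2e}\big(4(2e-x)+2\big)\,p_2(x).
\]
The values of $p_2(0),\dots,p_2(6)$ are $1,2,5,10,20,36,65$, so $n_2\leq196$ and $n_3\leq846$. In general, the sum is the coefficient of $z^{2e}$ in
\[
\Big(\sum_{y\geq0}(4y+2)z^y\Big)\prod_{i\geq1}(1-z^i)^{-2}.
\]
At $z=1/2$ the first factor is $12$ and the product is less than $12$. Hence $n_e\leq144\cdot4^e$.

For $e=1$ we can do better. Here $e(S_0)=1$, and by \eqref{eq:excess} both defects are congruent to $1$ modulo $n-1$. As their sum is at most $2$, both equal $1$. The integers $j$ with $\varepsilon_{S_0}(j)=1$ all have $d_{S_0}(j)=w$, so they have the same parity. By Lemma~\ref{lem:spread} they differ by at most $5$, so there are at most three. Thus $n_1\leq3p_2(1)=6$.

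By Lemma~\ref{lem:cell}, for $q\geq23$ we obtain
\[
\frac{|\cF|}{q^{(n-1)w}}=\sum_{e\geq1}n_eq^{-e}\leq\frac{6}{23}+\frac{196}{23^2}+\frac{846}{23^3}+144\sum_{e\geq4}\Big(\frac4{23}\Big)^e<0.87.
\]
But a star has $\gauss{n+w-1}{w}\geq q^{(n-1)w}$ members. This contradicts the optimality of $\cF$, and completes the proof. \qed

\end{document}
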